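# Gap-Free Guarantees for Physics-Informed Discovery of Localised Eigenstates in Disordered Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localised eigenstates of a disordered Hamiltonian can have almost equal energies, and a residual loss then barely distinguishes them from their delocalised mixtures. Harcombe and Deng addressed this with a physics-informed neural network (PINN) that detects spikes in a preliminary solution and confines the next solution to one of them. Their evidence is numerical and covers one-dimensional and separable potentials. We replace spike detection by a penalty on the spatial variance and prove that the resulting loss has no delocalised local minimisers. If the Hamiltonian has an eigenbasis of localisation radius $D$, then every local minimiser has spread $O(D)$ and residual $O(\kappa D)$, where $\kappa$ is a weight of our choice. A trust-region method reaches these bounds from any initialisation at a linear rate. The constants depend only on the space dimension, and not on eigenvalue gaps, domain size or mesh. We also prove exponential decay of the minimisers, confinement to single wells, and that a scan with local deflation skips no state. The results apply to Bernoulli, uniform and normal potentials.

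## 1. Introduction and Background

PINNs approximate the solution of a differential equation by minimising a loss built from the equation itself [1]. For eigenvalue problems this loss is non-convex, so the outcome depends on which local minimisers exist. Disordered media are a severe test, because states localised far apart can have energies that differ only by a tunnelling correction.

Jin et al. [2] computed quantum eigenstates one after another, using an orthogonality penalty. Grubišić et al. [3] used networks and effective potentials to locate localised states. Harcombe and Deng [4] treated nearly equal energies. They train until a mixture appears, split it into spikes with a threshold, and retrain with a penalty on the mass outside one spike. This needs visibly separated spikes and comes with no convergence guarantee. The authors also report that states are sometimes skipped.

Classical solvers also exploit localisation. Altmann et al. [5, 6] analysed block iterations that rely on a gap after the first few eigenvalues. Halikias et al. [7] proved linear complexity for a windowed eigensolver on banded matrices with a roughly graded diagonal.

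The functional that we use is not new. Spatial variance is the standard measure of spread for Wannier functions [8]. Cerjan et al. [9] combined energy and position residuals about a prescribed centre in their quadratic pseudospectrum. The closest work is that of Li et al. [10], who minimised the same functional, with a free centre, to diagonalise almost commuting matrices. For *exactly commuting* pairs they proved that all local minimisers are joint eigenvectors. For generic perturbations they used eigenvalue gap estimates to find local minimisers near those eigenvectors, and they analysed a Newton-type method. Energy and position do not commute, and in a disordered medium the perturbation can exceed the gaps.

We control *all* local minimisers in this non-commuting setting, with no gap assumption. To our knowledge, no such bound was available. Our results are as follows.

1. Every local minimiser, and every approximate second-order stationary point, is a localised approximate eigenstate (Theorem 1). This holds in any dimension and for non-separable potentials.
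2. Training converges globally, at a linear rate depending only on the dimension (Theorem 2).
3. The minimisers decay exponentially, and only the spacing between *spatially nearby* states affects their distance from true eigenfunctions (Theorem 3).
4. In the high-contrast setting of [4], every local minimiser lies in one well, up to an explicit error (Theorem 4).
5. A scan over energy and position skips no state, and finds each isolated state exactly once (Theorem 5).

Section 2 states the problem, and Section 3 describes the network, loss and algorithms. Section 4 contains the proofs and the application to random potentials. Section 5 discusses limitations. The paper is theoretical and reports no experiments.

## 2. Problem Statement and Localisation

### 2.1. Problem Statement

We consider $-\Delta u+Vu=Eu$ in a bounded domain $\Omega\subset\mathbb R^d$ with Dirichlet conditions. As in [4], the unknown is a vector of nodal values. Let $H$ be a symmetric discretisation of the operator on the $N$ interior nodes, and let $X_a$ be multiplication by the coordinate $x_a$. Vector norms are Euclidean, and $\nu=d+1$.

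A *state* is a unit vector $u\in\mathbb R^N$. Its *residual* is $\min_E\|(H-E)u\|$, and its *spread* is $\min_y\big(\sum_x|x-y|^2u(x)^2\big)^{1/2}$. We seek states for which both are small.

### 2.2. Localised Hamiltonians

Fix an energy interval $I$, possibly $I=\mathbb R$. Let $P$ be the spectral projector of $H$ for $I$.

**Definition 1.** $H$ is *$(D,\delta)$-localised in $I$* if $\operatorname{Ran}P$ has an orthonormal basis $\varphi_j$, with energies $e_j\in\mathbb R$ and centres $y_j\in\mathbb R^d$, such that the matrices
$$T=\sum_je_j\varphi_j\varphi_j^{\mathsf T},\qquad Y_a=\sum_jy_{j,a}\varphi_j\varphi_j^{\mathsf T}$$
satisfy, for all $w\in\operatorname{Ran}P$,
$$\|(H-T)w\|\le\delta\|w\|,\qquad\sum_{a=1}^d\|(X_a-Y_a)w\|^2\le D^2\|w\|^2.$$

For true eigenfunctions, $\delta=0$. Allowing $\delta>0$ covers wells coupled by weak tunnelling, even when the true eigenfunctions spread over many wells. The energies may coincide and the states may overlap.

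We will also use an exponential version.

**Definition 2.** $H$ has *decay length $R$ in $I$* if $\operatorname{Ran}P$ has an orthonormal basis of eigenfunctions $\psi_j$, with centres $y_j$, such that
$$\sum_j\ \sum_{x:\,|x-y_j|>R}e^{4|x-y_j|/R}\,\psi_j(x)^2\le1.$$

Lemma 3 shows that this implies Definition 1 with $D=O(R)$ and $\delta=0$. Section 4.6 verifies it for random potentials.

### 2.3. Challenges for Training

If two eigenvalues differ by $\gamma$, the equal mixture of their eigenfunctions has residual $\gamma/2$, however far apart the eigenfunctions lie. A localisation term must make such mixtures unstable. It must also avoid creating new traps, including states spread along long chains of overlapping eigenfunctions. Perturbation theory about individual eigenfunctions does not rule these out.

## 3. The Physics-Informed Neural Network

### 3.1. PINN

We keep the eigenfunction network of [4], whose output is the vector of nodal values. We require only that its last layer is affine with a trainable bias. The state $u$ is the output, assumed nonzero, divided by its norm. Boundary nodes are omitted, so boundary and normalisation penalties are unnecessary.

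Rescale the last layer so that the output has norm one. Adding $v\perp u$ to the bias then changes the state to
$$u_v=\frac{u+v}{\sqrt{1+\|v\|^2}}.$$
Our proofs use only these variations. They therefore apply to every local minimiser in the network parameters, for any depth, width and activation function.

### 3.2. Loss Function Design

Let $L_{\rm de}$ be the squared residual and $L_{\rm loc}$ the squared spread. Let $\Pi$ be the orthogonal projector onto the span of any previously stored states. For $\kappa>0$ and $\beta\ge0$, the loss is
$$L(u)=L_{\rm de}(u)+\kappa^2L_{\rm loc}(u)+\beta\|\Pi u\|^2.\tag{1}$$
It involves no window and no spike threshold.

Put $A_0=H$ and $A_a=\kappa X_a$ for $a\ge1$. For $z\in\mathbb R^\nu$, define the stacked operator
$$M_zw=\big((A_a-z_a)w\big)_{a=0}^d.$$
The *centre* of $u$ is $z(u)=(\langle u,A_au\rangle)_{a=0}^d$. It minimises $\|M_zu\|$ over $z$, and
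$$r(u)^2:=\|M_{z(u)}u\|^2=L_{\rm de}(u)+\kappa^2L_{\rm loc}(u).$$
The predicted eigenvalue is $z_0(u)$. We call $u$ *admissible* if
$$\operatorname{dist}(z_0(u),\mathbb R\setminus I)\ge\nu\,r(u).$$
When $I=\mathbb R$, every state is admissible.

Fix $u$, and abbreviate $z=z(u)$, $r=r(u)$, $M=M_z$, $L=L(u)$ and $S=M^{\mathsf T}M+\beta\Pi$. Define vectors $b(w),c(w)\in\mathbb R^\nu$ by
$$b_a(w)=\langle w,(A_a-z_a)u\rangle,\qquad c_a(w)=\langle w,(A_a-z_a)w\rangle.$$
For $v\perp u$, we have $z(u_v)-z=(2b(v)+c(v))/(1+\|v\|^2)$. Since $r(u_v)^2=\|Mu_v\|^2-|z(u_v)-z|^2$, this gives
$$L(u_v)-L=\frac{2\langle v,Su\rangle+\langle v,(S-L)v\rangle}{1+\|v\|^2}-\frac{|2b(v)+c(v)|^2}{(1+\|v\|^2)^2}.\tag{2}$$
The quadratic Taylor model of (2) is
$$m(v)=2\langle v,Su\rangle+\sigma(v),\qquad\sigma(w)=\langle w,(S-L)w\rangle-4|b(w)|^2.$$
Because $\langle u,Su\rangle=L$ and $b(u)=0$,
$$\sigma(\alpha u+v)=\sigma(v)+2\alpha\langle v,Su\rangle\qquad(v\perp u,\ \alpha\in\mathbb R).\tag{3}$$

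We call $u$ *$\varepsilon$-stationary* if, for all $v\perp u$,
$$2|\langle v,Su\rangle|\le\varepsilon\|v\|\qquad\text{and}\qquad\sigma(v)\ge-\varepsilon\|v\|^2.$$
Local minimisers are $0$-stationary.

### 3.3. Training

For $r>0$, we measure steps in the norm
$$\|w\|_u^2=\|w\|^2+r^{-2}\|Mw\|^2.$$
This is a damped Gauss–Newton metric, in the spirit of energy natural gradients [11].

**Algorithm 1 (one training step).** Set $s=1/(3000\nu)$.

1. Find $v\perp u$ with $\|v\|_u\le s$ such that $m(v)$ is at most half the minimum of $m$ over this set.
2. Add $v$ to the output bias and renormalise.

The first line is a standard trust-region subproblem [12]. Updates that do not increase $L$, such as accepted Adam steps on all weights, may be inserted between these steps.

To collect all states, we freeze the centre at each point of a finite set $\mathcal G\subset\mathbb R^\nu$ of *anchors*. The parameter $\eta>0$ is defined in (4) below.

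**Algorithm 2 (scan).** Choose $0<\tau<1/2$ and set $\beta=5\eta^2/\tau$. For each $z\in\mathcal G$ in turn:

1. Let $\Pi$ project onto the span of the stored states whose anchors lie within $4\sqrt\beta$ of $z$.
2. Minimise $\|M_zu\|^2+\beta\|\Pi u\|^2$ over states, to additive accuracy $\eta^2$.
3. If the value is at most $(1-\tau)\beta$, store $u$ with anchor $z$ and return to line 1. Otherwise move to the next anchor.

Line 2 minimises a Rayleigh quotient. Lanczos iteration from a random start does so with high probability, in a number of steps that does not depend on gaps [13].

## 4. Analysis

Assume that $H$ is $(D,\delta)$-localised in $I$, and put
$$\eta=\sqrt{\delta^2+\kappa^2D^2},\qquad r_*=\max\{20\nu\eta,\ 4\sqrt{\nu\beta}\},\qquad\zeta_j=(e_j,\kappa y_j).\tag{4}$$
On $\operatorname{Ran}P$, define $Z_z$ like $M_z$, with $T$ and $Y_a$ in place of $H$ and $X_a$. For $w\in\operatorname{Ran}P$,
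$$\|(M_z-Z_z)w\|\le\eta\|w\|,\qquad\|Z_zw\|^2=\sum_j|\zeta_j-z|^2\langle\varphi_j,w\rangle^2.\tag{5}$$
Matrices act on stacked vectors componentwise.

### 4.1. Loss Terms Analysis

We first remove the energies outside $I$.

**Lemma 1.** Let $u$ be a state, $z\in\mathbb R^\nu$ and $\rho>0$. Suppose that $\|M_zu\|\le\rho$ and $\operatorname{dist}(z_0,\mathbb R\setminus I)\ge\nu\rho$. Then $p=Pu$ satisfies
$$\|p\|^2\ge\tfrac34,\qquad\|PM_zu-Z_zp\|\le2\eta\|p\|,\qquad\|Z_zp\|\le(\rho+2\eta)\|p\|.$$

*Proof.* Put $q=u-p$. Since $P$ commutes with $H$,
$$\rho^2\ge\|PM_zu\|^2+\|(H-z_0)q\|^2\ge\|PM_zu\|^2+\nu^2\rho^2\|q\|^2.$$
Hence $\|q\|\le1/\nu\le1/2$ and $\|PM_zu\|\le\rho\|p\|$.

The zeroth component of $PM_zq$ vanishes. For $a\ge1$,
$$\|PA_a(1-P)\|=\kappa\|(1-P)(X_a-Y_a)P\|\le\eta.$$
Thus $\|PM_zq\|\le\sqrt d\,\eta/\nu\le\eta/2\le\eta\|p\|$. The second claim follows from (5) and the identity
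$$PM_zu-Z_zp=P(M_z-Z_z)p+PM_zq.$$
The third follows by the triangle inequality. ∎

The next lemma is the central step. Either some $\varphi_j$ lies near the centre of $u$, or all the points $\zeta_j$ lie far from it. In the second case we reweight $u$ according to the *direction* of $\zeta_j-z$. This moves the centre substantially at almost no cost, and it never requires separating one $\varphi_j$ from another.

**Lemma 2.** If $u$ is admissible and $r>r_*$, there is $v\perp u$ with $\|v\|\le1$, $\|v\|_u^2\le3$ and
$$\sigma(v)-2|\langle v,Su\rangle|\le-\frac{r^2}{16\nu}.$$

*Proof.* Let $\sigma_0(w)=\|Mw\|^2-r^2\|w\|^2-4|b(w)|^2$. We first find $w\ne0$ with
$$\sigma_0(w)\le-\frac{r^2}{8\nu}\|w\|_u^2.\tag{6}$$
Note that $\eta\le r/(20\nu)\le r/40$.

*Case 1: $|\zeta_j-z|\le r/2$ for some $j$.* By (5), $\|M\varphi_j\|\le0.525\,r$. Hence $\sigma_0(\varphi_j)\le-0.7r^2$ and $\|\varphi_j\|_u^2\le1.3$, which gives (6) with $w=\varphi_j$.

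*Case 2: $|\zeta_j-z|>r/2$ for all $j$.* Put $p=Pu$ and $n_j=(\zeta_j-z)/|\zeta_j-z|$, and define
$$w_a=\sum_jn_{j,a}\langle\varphi_j,u\rangle\varphi_j,\qquad a=0,\dots,d.$$
Since $|n_j|=1$, we have $\sum_a\|w_a\|^2=\|p\|^2$ and $\sum_a\|Z_zw_a\|^2=\|Z_zp\|^2$. By (5) and Lemma 1 with $\rho=r$,
$$\sum_a\|Mw_a\|^2\le(r+3\eta)^2\|p\|^2.$$
Therefore
$$\sum_a\big(\|Mw_a\|^2-r^2\|w_a\|^2\big)\le(6r\eta+9\eta^2)\|p\|^2\le0.32\,\frac{r^2}{\nu}\|p\|^2,\tag{7}$$
and $\sum_a\|w_a\|_u^2\le2.2\|p\|^2$.

Each $w_a$ lies in $\operatorname{Ran}P$, so Lemma 1 also gives
$$\sum_ab_a(w_a)=\big\langle(w_a)_a,PMu\big\rangle\ge\sum_j|\zeta_j-z|\langle\varphi_j,u\rangle^2-2\eta\|p\|^2\ge0.45\,r\|p\|^2.$$
By Cauchy–Schwarz and $\|p\|^2\ge3/4$,
$$4\sum_a|b(w_a)|^2\ge\frac4\nu\Big(\sum_ab_a(w_a)\Big)^2\ge0.6\,\frac{r^2}{\nu}\|p\|^2.$$
Together with (7), this yields $\sum_a\sigma_0(w_a)\le-0.28\,r^2\|p\|^2/\nu$. As $0.28>2.2/8$, some nonzero $w_a$ satisfies (6).

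In either case, normalise so that $\|w\|_u=1$. Since $\beta\le r^2/(16\nu)$,
$$\sigma(w)\le\sigma_0(w)+\beta\|w\|^2\le-\frac{r^2}{16\nu}.$$
Write $w=\alpha u+v$ with $v\perp u$. Then $|\alpha|\le\|w\|\le1$ and $\|v\|\le1$. Also $\|Mv\|/r\le\|Mw\|/r+\|w\|\le\sqrt2$, so $\|v\|_u^2\le3$. Identity (3) completes the proof. ∎

**Theorem 1 (no delocalised local minimisers).** Every admissible $\varepsilon$-stationary state with $\varepsilon\le\eta^2$ satisfies $r(u)\le r_*$. In particular, if $\beta=0$ and $\delta\le\kappa D$, every admissible local minimiser of (1) has
$$\text{residual}\le30(d+1)\kappa D,\qquad\text{spread}\le30(d+1)D.$$

*Proof.* Suppose that $r>r_*$. Lemma 2 and $\varepsilon$-stationarity give $r^2\le32\nu\varepsilon\le32\nu\eta^2\le r_*^2$, a contradiction. The last statement uses $\eta\le\sqrt2\,\kappa D$. ∎

The tolerance $\eta^2$ involves no eigenvalue gap. Any method that returns approximate second-order stationary points, such as perturbed gradient descent on the sphere [14], can therefore be used.

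Both the penalty and the dependence on $D$ are needed. Take $\beta=0$ and, for comparison, $\kappa=0$.

- The equal mixture of eigenfunctions with consecutive eigenvalues $E$ and $E+\gamma$ satisfies $Su=Lu$, $S\succeq L$ and $r=\gamma/2$. It is therefore $\gamma^2$-stationary, whatever its spread.
- A simple eigenfunction is a nondegenerate local minimiser. By the implicit function theorem, it is a limit of local minimisers as $\kappa\to0$. No spread bound valid for all $\kappa$ can be smaller than the spread of that eigenfunction.

### 4.2. Convergence of Training

Deriving trust-region convergence from negative curvature is a familiar strategy; see, for example, [15]. Here Lemma 2 holds at every scale $r>r_*$ with the same relative constants, so the convergence is linear from the first step.

**Theorem 2 (global linear convergence).** There are absolute constants $c,C>0$ such that the following statements hold.

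(a) If $u$ is admissible and $r(u)>r_*$, one step of Algorithm 1 gives $L(u_v)\le(1-c\nu^{-3})L(u)$.

(b) Let $r_*>0$. From any initial state $u_0$, training reaches a state that has $r\le r_*$ or is not admissible within
$$1+C\nu^3\log^+\!\big(L(u_0)/r_*^2\big)$$
steps.

(c) The second alternative in (b) does not occur if $I=\mathbb R$. It also does not occur if no other updates are inserted and $\operatorname{dist}(z_0(u_0),\mathbb R\setminus I)\ge C\nu^2\sqrt{L(u_0)}$.

*Proof.* Let $v_*$ be the vector from Lemma 2. Take $t=\pm s/\sqrt3$ with $t\langle v_*,Su\rangle\le0$. Then $\|tv_*\|_u\le s$, and since $|t|\ge t^2$,
$$m(tv_*)\le t^2\big(\sigma(v_*)-2|\langle v_*,Su\rangle|\big)\le-\frac{s^2r^2}{48\nu}.$$
The step $v$ chosen by Algorithm 1 therefore has $m(v)\le-s^2r^2/(96\nu)$.

From $\|v\|_u\le s$ we obtain
$$\|v\|\le s,\qquad\|Mv\|\le rs,\qquad|b(v)|\le rs,\qquad|c(v)|\le rs^2/2.$$
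The first numerator in (2) has modulus at most $3(r^2+\beta)s\le4r^2s$. Replacing its denominator by $1$ thus changes that term by at most $4r^2s^3$. Using $(1+\|v\|^2)^{-2}\ge1-2s^2$, the second term satisfies
$$-\frac{|2b+c|^2}{(1+\|v\|^2)^2}\le-4|b|^2+8s^2|b|^2+4|b||c|\le-4|b|^2+10r^2s^3.$$
With $s=1/(3000\nu)$, it follows that
$$L(u_v)-L\le m(v)+14r^2s^3\le-\frac{s^2r^2}{192\nu}\le-\frac{s^2}{384\nu}L,$$
where the last inequality uses $L\le2r^2$. This proves (a). Part (b) follows because $L>r_*^2$ as long as $r>r_*$.

For (c), each step moves the centre by at most $3sr\le3s\sqrt L$. By (a), these movements sum to at most $2304\,\nu s^{-1}\sqrt{L(u_0)}$. Moreover $r\le\sqrt{L(u_0)}$ throughout. For large $C$, admissibility is therefore preserved by induction. ∎

### 4.3. Exponential Decay and Accuracy

**Lemma 3.** Suppose that $H$ has decay length $R$ in $I$. Let $\theta:\mathbb R^d\to\mathbb R$ be $R^{-1}$-Lipschitz. The matrices with entries
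$$\Psi^\theta_{xj}=e^{\theta(x)-\theta(y_j)}\psi_j(x),\qquad(K_a^\theta)_{xj}=(x_a-y_{j,a})\Psi^\theta_{xj}$$
satisfy $\|\Psi^\theta\|\le C$ and $\|K_a^\theta\|\le CR$, with $C$ absolute. In particular, $H$ is $(C\sqrt d\,R,0)$-localised in $I$.

*Proof.* Fix smooth $2\pi$-periodic functions $f,g$ with $f(t)=e^t$ and $g(t)=t$ on $[-1,1]$. Their Fourier coefficients are absolutely summable. Multiplying the rows and columns of a matrix by phases preserves its norm. Hence entrywise multiplication by $f(\theta(x)-\theta(y_j))$, or by $g((x_a-y_{j,a})/R)$, increases norms by at most an absolute factor.

Since $\|\Psi^0\|\le1$, this gives matrices of norms $O(1)$ and $O(R)$ that agree with $\Psi^\theta$ and $K^\theta_a$ wherever $|x-y_j|\le R$. Elsewhere, the differences are bounded entrywise by $O(1)$ and $O(R)$ times $e^{2|x-y_j|/R}|\psi_j(x)|$. Definition 2 bounds their Frobenius norms by $O(1)$ and $O(R)$. The last claim follows from $(X_a-Y_a)\Psi^0=K_a^0$. ∎

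We now use exponential weights in the manner of Agmon [16]. The weights are placed on the centres $y_j$, so they commute with $H$.

**Theorem 3.** Suppose that $H$ has decay length $R$ in $I=\mathbb R$, and let $\beta=0$. Every local minimiser $u$ of (1), with mean position $\bar x$, satisfies
$$\sum_xe^{2|x-\bar x|/R}\,u(x)^2\le C_d.$$
Suppose also that the eigenfunctions with $|y_j-\bar x|\le\ell$ have eigenvalues at mutual distances at least $\gamma$. Then, for some $j$,
$$\operatorname{dist}(u,\mathbb R\psi_j)\le C_d\big(\kappa R/\gamma+e^{-\ell/R}\big).$$
The constant $C_d$ depends only on $d$.

*Proof.* By Lemma 3 and Theorem 1, $r\le C_d\kappa R$. Put $\theta(y)=|y-\bar x|/R$ and $G=\sum_je^{\theta(y_j)}\psi_j\psi_j^{\mathsf T}$. In the basis $\psi_j$, the matrix of $G^{\pm1}(X_a-Y_a)G^{\mp1}$ is $(\Psi^{\mp\theta})^{\mathsf T}K_a^{\pm\theta}$. Since $G$ commutes with $Z_z$, Lemma 3 gives
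$$\|G^{\pm1}MG^{\mp1}-Z_z\|\le\eta_1:=C^2\sqrt d\,\kappa R.$$

Stationarity means that $M^{\mathsf T}Mu=r^2u$. Test this equation with $G^2u$, and write $w=Gu$:
$$r^2\|w\|^2=\langle G^{-1}MGw,\,GMG^{-1}w\rangle\ge\|Z_zw\|^2-2\eta_1\|Z_zw\|\|w\|-\eta_1^2\|w\|^2.$$
Hence $\|Z_zw\|\le(r+3\eta_1)\|w\|\le C_1\kappa R\|w\|$, with $C_1$ depending only on $d$.

By (5) and Markov's inequality, at least three quarters of $\|w\|^2$ is carried by the indices with $|y_j-\bar x|\le2C_1R$. On these indices $G\le e^{2C_1}$, so $\|Gu\|\le2e^{2C_1}$. The first claim follows because $e^{\theta(x)}u(x)=(\Psi^\theta(\Psi^0)^{\mathsf T}Gu)(x)$.

The bound on $Gu$ also shows that the coefficients of $u$ with $|y_j-\bar x|>\ell$ have norm at most $C_de^{-\ell/R}$. Among the remaining eigenvalues, at most one is at distance less than $\gamma/2$ from $z_0$. The coefficients of the others have norm at most $2r/\gamma$. ∎

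### 4.4. High-Contrast Wells in One Dimension

The Bernoulli examples of [4] contain equal wells separated by thin, high barriers. Adjacent wells may be closer than the spread bound of Theorem 1, so we treat them directly.

Take $\Omega=(0,1)$, nodes $x_i=ih$, the three-point Laplacian, any potential, and $\beta=0$.

**Theorem 4.** Every local minimiser $u$ of (1) has residual at most $20\kappa$. Let $E=z_0(u)$, and suppose that $V_i\ge E+W$ for $k-\ell<i\le k+\ell$, where $\ell\ge1$ and $W\ge40\kappa$. Define $\mu>0$ by $\cosh\mu=1+h^2W/4$. Then
$$\min\Big\{\sum_{i\le k}u_i^2,\ \sum_{i>k}u_i^2\Big\}\le\frac{4\sqrt{2+h^2W}}{\kappa h^3}\,e^{-\mu\ell}.\tag{8}$$

*Proof.* Definition 1 holds with $I=\mathbb R$, an eigenbasis, $\delta=0$, all $y_j=1/2$, and $D=1/2$. Theorem 1 gives $r\le20\kappa\le W/2$.

Put $w=(H-E)u$, and extend $u$ and $w$ by zero at the boundary. Stationarity gives
$$((H-E)w)_i=\big(r^2-\kappa^2(x_i-\bar x)^2\big)u_i,$$
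where the coefficient has modulus at most $W^2/4$. At barrier nodes, therefore,
$$|u_{i+1}|+|u_{i-1}|\ge(2+h^2W)|u_i|-h^2|w_i|,$$
$$|w_{i+1}|+|w_{i-1}|\ge(2+h^2W)|w_i|-\tfrac14h^2W^2|u_i|.$$
Thus $f_i=|u_i|+2|w_i|/W$ satisfies $f_{i+1}+f_{i-1}\ge2\cosh(\mu)f_i$ in the barrier, and $f_i\le2$ everywhere. The discrete maximum principle bounds $f_i$ in the barrier by $2\cosh(\mu(i-k-\frac12))/\cosh(\mu(\ell+\frac12))$. In particular,
$$f_k,\ f_{k+1}\le\bar f:=4e^{-\mu\ell}.$$

Let $\chi$ be the indicator of $\{i\le k\}$, and set $\pi_0=\|\chi u\|^2$. By (3), $\sigma(\chi u)\ge0$. Using $Su=r^2u$, and the fact that the position part of $S$ is diagonal, we obtain
$$\begin{aligned}4b_1(\chi u)^2&\le\langle\chi u,(S-r^2)\chi u\rangle=-\langle(H-E)\chi u,(H-E)(1-\chi)u\rangle\\&=h^{-4}(u_k^2+u_{k+1}^2)+h^{-2}(u_{k+1}w_k+u_kw_{k+1})\\&\le h^{-4}(2+h^2W)\bar f^{\,2}.\end{aligned}$$
On the other hand,
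$$|b_1(\chi u)|=\kappa\sum_{i\le k<j}(x_j-x_i)u_i^2u_j^2\ge\kappa h\,\pi_0(1-\pi_0).$$
Combining these bounds with $\min\{\pi_0,1-\pi_0\}\le2\pi_0(1-\pi_0)$ proves (8). ∎

If the right side of (8) is at most $\epsilon<1/2$ for every barrier, then all but $2\epsilon$ of the mass lies in one of the intervals cut out by the barrier midpoints. This holds however close the energies of the wells are.

### 4.5. Discovering All States

**Theorem 5.** Suppose that every anchor satisfies $\operatorname{dist}(z_0,\mathbb R\setminus I)\ge\nu\sqrt\beta$. Then Algorithm 2 terminates and has the following properties.

(a) Each stored state has $r(u)\le\sqrt\beta$. Its distance from the span against which it was deflated is at least $\sqrt\tau$.

(b) If $\zeta_j$ lies within $\eta$ of an anchor, then $\varphi_j$ lies within $\sqrt{2\tau}$ of the span of the stored states anchored within $5\sqrt\beta$ of $\zeta_j$.

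(c) Suppose in addition that $|\zeta_i-\zeta_j|\ge\Delta$ for all $i\ne j$ and $\operatorname{dist}(e_j,\mathbb R\setminus I)\ge\Delta$, where $\Delta\ge10\sqrt{\beta/\tau}$. Then exactly one stored state is anchored within $\Delta/2$ of $\zeta_j$. Its distance from $\mathbb R\varphi_j$ is at most $5\sqrt\beta/\Delta$.

*Proof.* Acceptance implies $\|M_zu\|^2\le\beta$ and $\|\Pi u\|^2\le1-\tau$. This proves (a). Each acceptance raises the rank of $\Pi$, so the scan terminates.

For (b), consider the last minimisation at an anchor $z$ with $|z-\zeta_j|\le\eta$. By (5), $\|M_z\varphi_j\|\le2\eta$. Since that minimisation was rejected,
$$(1-\tau)\beta<4\eta^2+\beta\|\Pi\varphi_j\|^2+\eta^2=\tau\beta+\beta\|\Pi\varphi_j\|^2.$$
Hence $\|(1-\Pi)\varphi_j\|^2<2\tau$, which proves (b).

As $2\tau<1$, this also gives existence in (c). Let $u$ be any stored state whose anchor $z$ lies within $\Delta/2$ of $\zeta_j$. Lemma 1 with $\rho=\sqrt\beta\ge2\eta$ gives $\|Z_zPu\|\le2\sqrt\beta\,\|Pu\|$. All other points $\zeta_i$ are at distance at least $\Delta/2>2\sqrt\beta$ from $z$, so $|z-\zeta_j|\le2\sqrt\beta$.

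The part of $Pu$ orthogonal to $\varphi_j$ has norm at most $4\sqrt\beta/\Delta$. Also $\|(1-P)u\|\le2\sqrt\beta/\Delta$. Therefore
$$\operatorname{dist}(u,\mathbb R\varphi_j)\le\sqrt{20\beta}/\Delta<\sqrt\tau/2.$$
If two such states were stored, their anchors would be within $4\sqrt\beta$ of each other. The later state would then have been deflated against the earlier one while lying at distance less than $\sqrt\tau$ from its span. This contradicts (a). ∎

Isolation in (c) is measured jointly in energy and position. States with identical energies qualify once they are far enough apart.

### 4.6. Random Potentials in One and More Dimensions

Consider the lattice Anderson model, with independent identically distributed potential values, on a box of $N\ge2$ sites in $\mathbb Z^d$. For a compact interval $I$, let
$$\mathcal C_I(x,y)=\sum_{E_j\in I}|\psi_j(x)\psi_j(y)|.$$
We use the estimate
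$$\mathbb P\{\mathcal C_I(x,y)>e^{-\mu|x-y|}\}\le C_0\,e^{-c_0|x-y|^\omega},\tag{9}$$
with positive constants independent of the box. It is known in the following cases, in both of which the spectrum is almost surely simple.

- For $d=1$ and any non-constant law with a finite moment of positive order, it holds with $\omega=1/2$ [17, Section 2.5, (24)–(25)]. This includes Bernoulli, uniform and normal laws at every disorder strength.
- For any $d$ and sufficiently strong uniform or normal disorder, $\mathbb E\,\mathcal C_I(x,y)$ decays exponentially, uniformly in the box [18, Chapters 7 and 10]. Markov's inequality gives (9) with $\omega=1$.

**Corollary.** In these cases there is a constant $K$, independent of $N$, such that with probability at least $1-1/N$ the Hamiltonian has decay length $R=K(\log N)^{1/\omega}$ in $I$. On this event, Theorems 1, 2 and 5 hold for all $\kappa>0$, with $\delta=0$ and $D=O(R)$.

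For the Bernoulli and uniform laws we may take $I=\mathbb R$. With $\beta=0$, every local minimiser then has residual $O(\kappa R)$ and spread $O(R)$, and decays exponentially on the scale $R$. From any initial state, Algorithm 1 attains these residual and spread bounds within $O(\log(N+1/\kappa))$ steps.

*Proof.* For large $K$, a union bound in (9) shows that, with probability at least $1-1/N$, we have $\mathcal C_I(x,y)\le e^{-\mu|x-y|}$ whenever $|x-y|>R$. Let $y_j$ maximise $|\psi_j|$, so that $|\psi_j(y_j)|\ge N^{-1/2}$. Then
$$|\psi_j(x)|\le N^{1/2}e^{-\mu|x-y_j|}\qquad\text{for }|x-y_j|>R.$$
For large $K$, the sum in Definition 2 is therefore at most $N^3e^{4-2\mu R}\le1$. Lemma 3 gives $D=O(R)$.

For a bounded law, one compact interval contains the spectrum for every box. Then $P=1$, so we may take $I=\mathbb R$, and Theorem 3 applies. The step count follows from Theorem 2, since $L(u_0)\le\|H\|^2+\kappa^2N^2$ and $r_*^2$ is at least a constant multiple of $\kappa^2$. ∎

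## 5. Concluding Remarks

A penalty on spatial variance turns the separation of nearly degenerate states into a property of the loss itself. All admissible local minimisers are localised approximate eigenstates, and training reaches such states at a rate independent of eigenvalue spacing. This replaces the spike detection of [4] by a guarantee in every dimension. It also extends the landscape result of [10] from commuting matrices to the non-commuting, gapless setting of disordered media.

The results concern the discretised Hamiltonian, and the constants are not optimised. Theorem 2 counts trust-region steps, not arithmetic operations. The proofs use only the output bias, so they establish no advantage for hidden layers. Algorithm 2 needs an upper bound on $\eta$, and it yields an approximately spanning family, which need not be orthonormal.

Natural next steps are (1) numerical tests with an adaptive trust radius; (2) extending Theorem 3 to finite energy intervals; (3) obtaining an orthonormal localised basis with the same gap-free bounds; and (4) treating mesh-free networks.
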